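\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\de}{\,\mathrm d}
\newcommand{\di}{\mathsf d}
\newcommand{\D}{\mathsf D}
\newcommand{\sn}{\mathfrak s}
\newcommand{\cs}{\mathfrak c}
\newcommand{\pkn}{\pi_{K,N}}
\newcommand{\dini}{\frac{\mathrm d^+}{\mathrm dt}}
\DeclareMathOperator{\evi}{EVI}
\DeclareMathOperator{\hess}{Hess}
\newcommand{\evikn}{\evi_{K,N}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{\textbf{Sharp expansion bounds for gradient flows\\ of $(K,N)$-convex functions with negative $N$}}
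\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a sharp expansion bound for $\evikn$ gradient curves of a lower semicontinuous functional on a metric space, for every real $K$ and every negative $N$. No further assumption is made on the space, the functional, or the initial points. We deduce uniqueness from every initial point, an optimal Lipschitz estimate for the lifetime, and locally Lipschitz dependence on the initial point in the original time variable, with the optimal pointwise constant.
\end{abstract}

\section{Introduction}

The subject of this paper is the dependence on the initial point of the gradient flow of a $(K,N)$-convex function on a metric space, when $N$ is negative.

\paragraph{Gradient flows}
Let $f$ be a lower semicontinuous functional on a metric space $(X,\di)$. A curve $(x_t)$ is an $\evi_K$ gradient curve for $f$ if
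\[
\frac12\dini\di(x_t,z)^2+\frac K2\di(x_t,z)^2\le f(z)-f(x_t)
\]
for all $z$ in the domain of $f$. Any two such curves satisfy
\begin{equation}\label{eq:classical}
\di(x_t,y_t)\le e^{-Kt}\di(x_0,y_0),
\end{equation}
even if $f(x_0)=f(y_0)=+\infty$. Uniqueness, regularity in time, and the extension of the flow to the closure of the domain all rest on this estimate, see \cite{AGS,MS}.

\paragraph{$(K,N)$-convexity and expansion bounds}
A smooth function is $(K,N)$-convex if $\hess f\ge K+\frac1N\nabla f\otimes\nabla f$. For $N>0$, Erbar, Kuwada and Sturm \cite{EKS} introduced this notion on metric spaces, together with the corresponding inequality $\evikn$. They proved an expansion bound comparing two gradient curves at two arbitrary times \cite[Thm.~2.19]{EKS}. For $K=0$ it reads
\begin{equation}\label{eq:EKS}
\di(x_t,y_s)^2\le\di(x_0,y_0)^2+2N\big(\sqrt t-\sqrt s\big)^2 .
\end{equation}
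For the heat flow, bounds of this form are dual to the Bakry--Ledoux gradient estimate, see \cite{BL,Kuw}.

\paragraph{The case of negative dimension}
Ohta \cite{Ohta} extended both notions to $N<0$. In this range the functional may reach $-\infty$ in finite time, and \eqref{eq:classical} and \eqref{eq:EKS} fail. For instance, the flow of the $(0,N)$-convex function $-N\log x$ is $x_t=\sqrt{x_0^2+2Nt}$, whose derivative in $x_0$ is unbounded. Ohta proved an expansion bound for \emph{Lipschitz} functions on Riemannian manifolds \cite[Thm.~3.8]{Ohta}. In problem (a) of his introduction he asked for an expansion bound for general $(K,N)$-convex functions which guarantees uniqueness.

The closest work to ours is by Dello Schiavo, Magnabosco and Rigoni \cite{DMR}. They reparametrize each $\evikn$ curve by its own clock $-N\int_0^t f_N(x_\tau)^{-1}\de\tau$, where $f_N=e^{-f/N}$, and obtain a gradient curve for $f_N$. Their main theorem \cite[Thm.~4.2]{DMR} bounds the distance between two reparametrized curves. This distance is non-increasing if $K\ge0$. If $K<0$, it grows at most exponentially when $f$ is $(K,N)$-convex and bounded above; otherwise the estimate is local, with a rate depending on the energy. Uniqueness follows, except when $K<0$ and the initial point has infinite energy. Since the two clocks differ, the theorem does not estimate $\di(x_t,y_t)$.

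For initial points of infinite energy we also mention the recent work of Laschos \cite{Las} on Hellinger--Kantorovich spaces. He considers flows satisfying an $\evi$ on each sublevel, with a constant decreasing at most linearly in the level, and extends them by continuity to such points. The convexity constant of $f_N$ behaves in the same way when $K<0$.

\paragraph{Main results}
We show that for $N<0$ the inequality \eqref{eq:EKS} remains true, with its last term now non-positive, at all pairs of times such that
\[
f(x_t)+\tfrac N2\log t=f(y_s)+\tfrac N2\log s .
\]
For general $K$, let $\sn=\sn_{K,N}$ and $\cs=\cs_{K,N}$ be the usual model functions. Define $\varrho(t)$ by $\cs(\varrho(t))=e^{Kt}$, or by $\varrho(t)=\sqrt{-2Nt}$ if $K=0$, and set $h=\sn(\varrho)/\cs(\varrho)$. Theorem~\ref{thm:main} states that
\begin{equation}\label{eq:intro}
e^{K(t+s)}\,\sn\Big(\frac{\di(x_t,y_s)}2\Big)^2+\sn\Big(\frac{\varrho(t)-\varrho(s)}2\Big)^2\le\sn\Big(\frac{\di(x_0,y_0)}2\Big)^2
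\qquad\text{if}\quad\frac{f_N(x_t)}{h(t)}=\frac{f_N(y_s)}{h(s)},
\end{equation}
where distances are truncated at $\pi\sqrt{N/K}$ if $K<0$. This holds for any two $\evikn$ curves in any metric space. It controls both the distance between the curves and the gap between the two times. The same theorem replaces the three cases of \cite[Thm.~4.2]{DMR} by one sharp global estimate for the reparametrized curves. From these we obtain the following, for every $K\in\R$.
\begin{itemize}
\item Uniqueness holds from \emph{every} initial point (Theorem~\ref{thm:main}).
\item There is an explicit expansion bound at \emph{arbitrary} times $t,s$, in which $f$ enters only through $f(x_t)-f(y_s)$ (Theorem~\ref{thm:alltimes}). Together with \eqref{eq:intro}, this answers Ohta's question in the original time variable.
\item If $T$ denotes the lifetime of the flow, then $\varrho(T)$ is a $1$-Lipschitz function of the initial point (Corollary~\ref{cor:life}).
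\item The map $x_0\mapsto x_t$ is locally Lipschitz, also near points of infinite energy (Theorem~\ref{thm:loclip}). For all but countably many $t$, its pointwise Lipschitz constant at $x_0$ is at most
\[
\Big(e^{-2Kt}+\frac{h(t)^2}{N^2}\,|D^-f|(x_t)^2\Big)^{1/2}
\]
(Theorem~\ref{thm:pointwise}). For an $L$-Lipschitz function and $K=0$ this gives $\sqrt{1+2tL^2/|N|}$, where the bound in \cite[Thm.~3.8]{Ohta} grows exponentially in $t$.
\item In a complete space, existence of the flow passes to limits of initial points at which $f>-\infty$ (Corollary~\ref{cor:exist}).
\end{itemize}

The idea of comparing two gradient curves when they cross the same level set goes back to Sharafutdinov \cite{Sha}. Sturm used it for $\evi_K$ flows in \cite[Appendix~2]{Sturm}. Our contribution is to apply it after adding one variable. For $K=0$, the curve $(x_t,\sqrt{-2Nt})$ is formally a gradient curve of $f(x)+N\log r$ on $X\times(0,\infty)$, and the sublevels $\{f_N(x)\le cr\}$ of this function are convex. This is only a motivation: the proofs work directly from the definition of $\evikn$.

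\paragraph{Examples and outlook}
For every $K$ and $N$, equality holds in \eqref{eq:intro}, in the lifetime estimate and in the pointwise Lipschitz bound for $f=-N\log\sn$ on an interval (Example~\ref{ex:model}). On Riemannian manifolds, \eqref{eq:intro} characterizes $(K,N)$-convexity (Proposition~\ref{prop:converse}). The normalized heat flow on the unit sphere of $L^2$ is a natural example with $K<0$ and a dense set of initial points of infinite energy (Example~\ref{ex:sphere}). We do not address the related problem (b) of \cite{Ohta}, on gradient estimates under $\mathrm{Ric}_N\ge K$.

\section{Preliminaries}\label{sec:prelim}

Throughout the paper $(X,\di)$ is an arbitrary metric space, $f\colon X\to[-\infty,+\infty]$ is lower semicontinuous, $K\in\R$ and $N<0$. We write
\[
n\coloneqq-N>0,\qquad f_N\coloneqq e^{f/n},\qquad\mathcal D[f]\coloneqq\{|f|<\infty\},\qquad\mathcal D^\star[f]\coloneqq\{f<+\infty\}.
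\]
The descending slope at $x\in\mathcal D[f]$ is $|D^-f|(x)\coloneqq\limsup_{z\to x}(f(x)-f(z))^+/\di(x,z)$, and is $0$ at isolated points. We denote by $\dini$ the upper right derivative. We often use Dini's lemma: a continuous function on an interval whose upper right derivative is everywhere non-positive is non-increasing.

\subsection{Model functions for $N<0$}

Let $\sn\colon\R\to\R$ solve $\sn''=\frac Kn\sn$ with $\sn(0)=0$ and $\sn'(0)=1$, and let $\cs\coloneqq\sn'$. These functions are trigonometric for $K<0$ and hyperbolic for $K>0$. They satisfy
\begin{equation}\label{eq:addition}
\sn(\xi-\zeta)=\sn(\xi)\cs(\zeta)-\cs(\xi)\sn(\zeta),\qquad\cs(\xi-\zeta)=\cs(\xi)\cs(\zeta)-\tfrac Kn\sn(\xi)\sn(\zeta).
\end{equation}
Set $\pkn\coloneqq\pi\sqrt{N/K}$ if $K<0$, and $\pkn\coloneqq\infty$ otherwise. We measure distances by the corresponding \emph{chords},
\[
\chi(\theta)\coloneqq2\,\sn\big(\tfrac12\min\{|\theta|,\pkn\}\big),\qquad\D(x,y)\coloneqq\chi\big(\di(x,y)\big).
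\]
Thus $\D=\di$ if $K=0$. The function $\chi$ is continuous and strictly increasing on $[0,\pkn)$, and $\chi(\theta)/|\theta|\to1$ as $\theta\to0$. Moreover,
\begin{equation}\label{eq:chi}
(\chi^2)'(\theta)=2\sn(\theta),\qquad K\chi(\theta)^2=2n\big(\cs(\theta)-1\big),\qquad|\theta|<\pkn .
\end{equation}

Let $\varrho\colon[0,\infty)\to[0,\pkn/2)$ be the increasing bijection defined by $\cs(\varrho(t))=e^{Kt}$ if $K\ne0$, and by $\varrho(t)=\sqrt{2nt}$ if $K=0$. We set $\varrho(\infty)\coloneqq\pkn/2$ and
\begin{equation}\label{eq:h}
h(t)\coloneqq\frac{\sn(\varrho(t))}{\cs(\varrho(t))}=\Big(2n\int_0^te^{-2K\tau}\de\tau\Big)^{1/2}.
\end{equation}
Then $h$ is strictly increasing, $h(0)=0$, and $\varrho'=n/h$ on $(0,\infty)$.

\begin{lemma}\label{lem:G}
The symmetric function $G(t,s)\coloneqq\chi\big(\varrho(t)-\varrho(s)\big)^2$ is smooth on $(0,\infty)^2$, and
\begin{equation}\label{eq:G}
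\partial_tG(t,s)=2n\,e^{K(t+s)}\Big(1-\frac{h(s)}{h(t)}\Big).
\end{equation}
\end{lemma}

\begin{proof}
Since $|\varrho(t)-\varrho(s)|<\pkn$, \eqref{eq:chi} gives $\partial_tG=2\sn(\varrho(t)-\varrho(s))\,n/h(t)$. By \eqref{eq:addition}, we have $\sn(\varrho(t)-\varrho(s))=e^{K(t+s)}(h(t)-h(s))$.
\end{proof}

\subsection{Gradient flows}

We use the definition of \cite[\S2.2]{DMR}, with the distance threshold $\pkn$ of \cite[Def.~3.2]{Ohta}.

\begin{definition}[$\evikn$ gradient curve]\label{def:evi}
An \emph{$\evikn$ gradient curve} for $f$ is a continuous curve $x=(x_t)_{t\in(0,T_x)}\subset\mathcal D[f]$, with \emph{lifetime} $T_x\in(0,\infty]$, such that
\begin{equation}\label{eq:evi}
\dini\D(x_t,z)^2+K\,\D(x_t,z)^2\le2n\Big(\frac{f_N(z)}{f_N(x_t)}-1\Big)
\end{equation}
for all $t\in(0,T_x)$ and $z\in\mathcal D^\star[f]$ with $\di(x_t,z)<\pkn$. The curve \emph{starts from} $x_0\in X$ if $x_t\to x_0$ as $t\downarrow0$. It is \emph{complete} if $T_x=\infty$, or if $f(x_t)\to-\infty$ as $t\uparrow T_x$.
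\end{definition}

\begin{remark}\label{rem:trunc}
The restriction on $\di(x_t,z)$ can be dropped, and we drop it from now on. Indeed, if $K<0$ and $\di(x_t,z)\ge\pkn$, then $\D(x_t,z)^2$ takes its maximal value $-4n/K$. Hence the left-hand side of \eqref{eq:evi} is at most $-4n$, while the right-hand side is at least $-2n$.

In \cite{Ohta} the curves are absolutely continuous and \eqref{eq:evi} is required for a.e.\ $t$. Such curves satisfy \eqref{eq:evi} for every $t$, by integration and by the upper semicontinuity of $t\mapsto1/f_N(x_t)$.
\end{remark}

The monotonicity in the next lemma is \cite[Prop.~2.18]{DMR}, whose argument we repeat for completeness.

\begin{lemma}\label{lem:cont}
Let $x$ be an $\evikn$ gradient curve. Then $a(t)\coloneqq f_N(x_t)$ is non-increasing and continuous on $(0,T_x)$. For all $0<t\le t'<T_x$ and $z\in\mathcal D^\star[f]$,
\begin{equation}\label{eq:int}
e^{Kt'}\D(x_{t'},z)^2-e^{Kt}\D(x_t,z)^2\le2n\int_t^{t'}e^{K\tau}\Big(\frac{f_N(z)}{a(\tau)}-1\Big)\de\tau .
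\end{equation}
\end{lemma}

\begin{proof}
The lower semicontinuous function $a$ attains its minimum over $[t,t']$ at some $\bar t$. By \eqref{eq:evi} and Dini's lemma, $\tau\mapsto e^{K\tau}\D(x_\tau,x_{\bar t})^2$ is non-increasing on $[\bar t,t']$. Hence $x_{t'}=x_{\bar t}$, and $a(t')\le a(t)$.

Being non-increasing and lower semicontinuous, $a$ is right-continuous. The right derivative in $t'$ of the integral in \eqref{eq:int} is therefore everywhere equal to the integrand, and \eqref{eq:int} follows from Dini's lemma.

Finally, fix $t'$ and let $a_-\coloneqq\lim_{t\uparrow t'}a(t)\ge a(t')$. Choosing first $z=x_t$ and then $z=x_{t'}$ in \eqref{eq:int}, we get
\[
e^{Kt'}\D(x_t,x_{t'})^2\le2n\Big(\frac{a(t)}{a_-}-1\Big)\int_t^{t'}e^{K\tau}\de\tau,\qquad
e^{Kt}\D(x_t,x_{t'})^2\ge2n\Big(1-\frac{a(t')}{a_-}\Big)\int_t^{t'}e^{K\tau}\de\tau .
\]
The first inequality shows that $\D(x_t,x_{t'})^2=o(t'-t)$ as $t\uparrow t'$. The second then forces $a_-=a(t')$.
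\end{proof}

\section{Synchronization and $\evi$}\label{sec:sync}

In this section and in the next one, $x$ and $y$ are $\evikn$ gradient curves for $f$. We write
\[
a(t)\coloneqq f_N(x_t),\qquad b(s)\coloneqq f_N(y_s),\qquad\Phi(t,s)\coloneqq e^{K(t+s)}\D(x_t,y_s)^2 .
\]

\subsection{Definition of the time changes}

We use two ways of matching the times of $x$ with those of $y$. The first is the reparametrization of \cite[\S3.1]{DMR}. Let $\varphi_x$ be the inverse of $t\mapsto n\int_0^ta(\tau)^{-1}\de\tau$; the integral is finite because $a$ is positive and non-increasing. By Lemma~\ref{lem:cont}, $\varphi_x$ is an increasing $C^1$ bijection from an interval $(0,\Sigma_x)$ onto $(0,T_x)$, and
\begin{equation}\label{eq:phi}
\varphi_x'=\tfrac1n\,a\circ\varphi_x .
\end{equation}
The second is based on the function
\[
\ell_x(t)\coloneqq\frac{f_N(x_t)}{h(t)},\qquad t\in(0,T_x).
\]
By Lemma~\ref{lem:cont}, $\ell_x$ is continuous and strictly decreasing. It tends to $+\infty$ as $t\downarrow0$, whatever the initial energy. Hence it is a homeomorphism from $(0,T_x)$ onto $(\inf\ell_x,\infty)$.

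\begin{definition}[Synchronized times]
A pair $(t,s)\in(0,T_x)\times(0,T_y)$ is \emph{synchronized} if $\ell_x(t)=\ell_y(s)$.
\end{definition}

\subsection{Integration along monotone paths}

The next proposition combines the inequalities satisfied by $x$ and by $y$. On $(0,T_x)\times(0,T_y)$ consider the continuous functions
\[
P(t,s)\coloneqq2n\,e^{K(t+s)}\Big(\frac{b(s)}{a(t)}-1\Big),\qquad Q(t,s)\coloneqq2n\,e^{K(t+s)}\Big(\frac{a(t)}{b(s)}-1\Big).
\]

\begin{prop}\label{prop:path}
Let $\gamma\colon[0,1]\to(0,T_x)\times(0,T_y)$ be continuous, with non-decreasing components. Then
\begin{equation}\label{eq:path}
\Phi(\gamma(1))-\Phi(\gamma(0))\le\int_\gamma P\de t+Q\de s,
\end{equation}
where the integral is in the sense of Riemann--Stieltjes.
\end{prop}

\begin{proof}
Let $(t_i,s_i)_i$ be the image under $\gamma$ of a partition of $[0,1]$. Apply \eqref{eq:int} to $x$ with $z=y_{s_i}$, and to $y$ with $z=x_{t_{i+1}}$. Multiplying by $e^{Ks_i}$ and $e^{Kt_{i+1}}$ respectively, and adding, we obtain
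\[
\Phi(t_{i+1},s_{i+1})-\Phi(t_i,s_i)\le\int_{t_i}^{t_{i+1}}P(\tau,s_i)\de\tau+\int_{s_i}^{s_{i+1}}Q(t_{i+1},\sigma)\de\sigma .
\]
We sum over $i$ and let the mesh tend to $0$. Since $P$ and $Q$ are uniformly continuous on the rectangle with opposite corners $\gamma(0)$ and $\gamma(1)$, the right-hand side converges to the integral in \eqref{eq:path}.
\end{proof}

\section{Expansion bounds for $\evikn$ gradient curves}\label{sec:main}

We now apply Proposition~\ref{prop:path} to the two time changes. Along the first the integrand vanishes, and along the second it equals $-\mathrm dG$.

\begin{theorem}\label{thm:main}
Let $f$ be a lower semicontinuous functional on a metric space $(X,\di)$, and let $K\in\R$ and $N<0$. Let $x,y$ be $\evikn$ gradient curves for $f$ starting from $x_0,y_0\in X$.
\begin{enumerate}[$(i)$]
\item\label{i:clock} The function
\[
\sigma\longmapsto e^{K(\varphi_x(\sigma)+\varphi_y(\sigma))/2}\,\D\big(x_{\varphi_x(\sigma)},y_{\varphi_y(\sigma)}\big)
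\]
is non-increasing on $(0,\min\{\Sigma_x,\Sigma_y\})$, and hence bounded by $\D(x_0,y_0)$.
\item\label{i:sync} If $(t,s)$ is synchronized, then
\begin{equation}\label{eq:main}
e^{K(t+s)}\,\D(x_t,y_s)^2+\chi\big(\varrho(t)-\varrho(s)\big)^2\le\D(x_0,y_0)^2 .
\end{equation}
In particular,
\begin{equation}\label{eq:gap}
|\varrho(t)-\varrho(s)|\le\di(x_0,y_0).
\end{equation}
\item\label{i:partner} Let $t\in(0,T_x)$. If $\varrho(t)+\di(x_0,y_0)<\varrho(T_y)$, or if $y$ is complete, then there is exactly one $s\in(0,T_y)$ such that $(t,s)$ is synchronized.
\end{enumerate}
Moreover, if $x_0=y_0$, then $x_t=y_t$ for every $t<\min\{T_x,T_y\}$.
\end{theorem}

\begin{proof}
\ref{i:clock} By \eqref{eq:phi}, along the path $\sigma\mapsto(\varphi_x(\sigma),\varphi_y(\sigma))$ we have
\begin{equation}\label{eq:cancel}
P\de t+Q\de s=2e^{K(t+s)}\big[(b-a)+(a-b)\big]\de\sigma=0 .
\end{equation}
The claim follows from Proposition~\ref{prop:path}.

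\medskip
\noindent\ref{i:sync} Let $\lambda_0\coloneqq\ell_x(t)=\ell_y(s)$. For $\lambda\ge\lambda_0$ set $t_\lambda\coloneqq\ell_x^{-1}(\lambda)$ and $s_\lambda\coloneqq\ell_y^{-1}(\lambda)$. Both are continuous and decreasing in $\lambda$, and tend to $0$ as $\lambda\to\infty$. Since $b(s_\lambda)/a(t_\lambda)=h(s_\lambda)/h(t_\lambda)$, Lemma~\ref{lem:G} gives
\[
P=-\partial_tG\quad\text{and}\quad Q=-\partial_sG\qquad\text{at }(t_\lambda,s_\lambda).
\]
Fix $\lambda_1>\lambda_0$ and apply Proposition~\ref{prop:path} to the path $(t_\lambda,s_\lambda)$, with $\lambda$ running from $\lambda_1$ down to $\lambda_0$. By the chain rule for continuous paths of bounded variation, the right-hand side of \eqref{eq:path} equals $G(t_{\lambda_1},s_{\lambda_1})-G(t,s)$. Therefore
\[
\Phi(t,s)+G(t,s)\le\Phi(t_{\lambda_1},s_{\lambda_1})+G(t_{\lambda_1},s_{\lambda_1}).
\]
As $\lambda_1\to\infty$ the right-hand side tends to $\D(x_0,y_0)^2$, which proves \eqref{eq:main}. Since $|\varrho(t)-\varrho(s)|<\pkn$, the monotonicity of $\chi$ yields \eqref{eq:gap}.

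\medskip
\noindent\ref{i:partner} We have to show that $\inf\ell_y<\ell_x(t)$. Suppose not. Then every $s\in(0,T_y)$ satisfies $\ell_y(s)>\ell_x(t)$, so $(\tau,s)$ is synchronized for some $\tau<t$. By \eqref{eq:gap}, $\varrho(s)\le\varrho(t)+\di(x_0,y_0)$, and letting $s\uparrow T_y$ we get $\varrho(T_y)\le\varrho(t)+\di(x_0,y_0)$. This settles the first case.

Let now $y$ be complete. If $T_y=\infty$ and $K\ge0$, then $\varrho(T_y)=\infty$ and the first case applies. Otherwise, either $b(s)\to0$ or $h(s)\to\infty$ as $s\uparrow T_y$, so that $\inf\ell_y=0$.

\medskip
\noindent Finally, let $x_0=y_0$ and $t<\min\{T_x,T_y\}$. By \ref{i:partner} there is a synchronized pair $(t,s)$. Then \eqref{eq:gap} gives $s=t$, and \eqref{eq:main} gives $x_t=y_t$.
\end{proof}

\begin{remark}
Let us compare \ref{i:clock} with \cite[Thm.~4.2]{DMR}. For $K=0$ the two estimates coincide, and for $K>0$ ours has an additional decay factor. For $K<0$ it holds with no restriction on the energy, the distance or the time interval. If $f\le M$ along both curves, then $\varphi_x',\varphi_y'\le e^{-M/N}/n$, and we recover for $\D$ the growth rate $\frac KNe^{-M/N}$ obtained there for $\di$.
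\end{remark}

The second term in \eqref{eq:main} allows us to compare lifetimes.

\begin{corollary}[Lifetimes]\label{cor:life}
In the setting of Theorem~\ref{thm:main}, if $y$ is complete, then
\[
\varrho(T_x)\le\varrho(T_y)+\di(x_0,y_0).
\]
In particular, if $K=0$ and both curves are complete, then either $T_x=T_y=\infty$, or both lifetimes are finite and $|\sqrt{T_x}-\sqrt{T_y}|\le\di(x_0,y_0)/\sqrt{-2N}$.
\end{corollary}

\begin{proof}
Every $t<T_x$ belongs to a synchronized pair $(t,s)$ with $s<T_y$. Apply \eqref{eq:gap} and let $t\uparrow T_x$.
\end{proof}

Next we remove the constraint on the two times. Exchanging the curves if necessary, we can always assume that $\ell_x(t)\ge\ell_y(s)$.

\begin{theorem}[Expansion bound at arbitrary times]\label{thm:alltimes}
In the setting of Theorem~\ref{thm:main}, let $t\in(0,T_x)$ and $s\in(0,T_y)$ satisfy $\ell_x(t)\ge\ell_y(s)$, and set $q\coloneqq f_N(x_t)/f_N(y_s)$. If $K\ne0$, then
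\begin{equation}\label{eq:allK}
\D(x_t,y_s)^2\le e^{-K(t+s)}\D(x_0,y_0)^2+\frac{2n}K\Big[q-1+e^{-K(t+s)}-e^{-Ks}\sqrt{q^2-1+e^{-2Kt}}\Big].
\end{equation}
If $K=0$, then
\begin{equation}\label{eq:all0}
\di(x_t,y_s)^2\le\di(x_0,y_0)^2+2n\big[(q-1)s+(q^{-1}-1)t\big].
\end{equation}
\end{theorem}

\begin{proof}
Since $\ell_x(t)\ge\ell_y(s)$, there is $s_0\in(0,s]$ such that $(t,s_0)$ is synchronized. For $\sigma\le s$ we have $a(t)/b(\sigma)\le q$. We apply \eqref{eq:int} to $y$ on $[s_0,s]$ with $z=x_t$, and then \eqref{eq:main} at $(t,s_0)$. This gives
\[
\Phi(t,s)\le\D(x_0,y_0)^2+H(s_0),\qquad H(\sigma)\coloneqq-G(t,\sigma)+2n(q-1)\int_\sigma^se^{K(t+\tau)}\de\tau .
\]
By Lemma~\ref{lem:G}, $H'(\sigma)=2n\,e^{K(t+\sigma)}\big(h(t)/h(\sigma)-q\big)$. Since $h(t)/q\le h(s)$, there is $\sigma_*\in(0,s]$ with $h(\sigma_*)=h(t)/q$, and $H$ attains its maximum at $\sigma_*$. It remains to compute $H(\sigma_*)$.

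If $K=0$, then $\sigma_*=t/q^2$, and
\[
H(\sigma_*)=2n\big[-t(1-q^{-1})^2+(q-1)(s-tq^{-2})\big]=2n\big[(q-1)s+(q^{-1}-1)t\big].
\]
If $K\neq0$, then \eqref{eq:h} gives $\frac Knh(t)h(\sigma_*)=q(1-e^{-2K\sigma_*})$. By \eqref{eq:chi} and \eqref{eq:addition},
\[
G(t,\sigma_*)=\frac{2n}K\Big[e^{K(t+\sigma_*)}\big(1-\tfrac Knh(t)h(\sigma_*)\big)-1\Big]=\frac{2n}K\Big[(1-q)e^{K(t+\sigma_*)}+q\,e^{K(t-\sigma_*)}-1\Big].
\]
Hence $H(\sigma_*)=\frac{2n}K\big[(q-1)e^{K(t+s)}+1-q\,e^{K(t-\sigma_*)}\big]$. Finally, the identity $q^2h(\sigma_*)^2=h(t)^2$ means that $q^2e^{-2K\sigma_*}=q^2-1+e^{-2Kt}$, and \eqref{eq:allK} follows.
\end{proof}

\begin{remark}
At synchronized times $\sigma_*=s$, and Theorem~\ref{thm:alltimes} reduces to \eqref{eq:main}. The bound \eqref{eq:all0} is symmetric in the two curves, so it holds for all $t,s$. At equal times it becomes
\[
\di(x_t,y_t)^2\le\di(x_0,y_0)^2+8nt\,\sinh^2\Big(\frac{f(x_t)-f(y_t)}{2n}\Big).
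\]
Only the energies at the final time appear, so the right-hand side is finite for all initial points. For dimensional estimates at equal times when $N>0$, see \cite{BGGK}.
\end{remark}

\section{Dependence on the initial point}\label{sec:lip}

In this section we estimate $\di(x_t,y_t)$ by a multiple of $\di(x_0,y_0)$. The relevant constant is
\[
\Lambda(t,L)\coloneqq\Big(e^{-2Kt}+\frac{h(t)^2L^2}{n^2}\Big)^{1/2}.
\]
We first need to control the speed of a single curve. Local Lipschitz continuity and the a.e.\ equality of speed and slope are known from \cite[Props.~4.3 and 5.4]{DMR} and \cite[Prop.~3.4]{Ohta}. We prove a quantitative version, along the lines of the $\evi_K$ case \cite[Thm.~3.5]{MS}.

\begin{prop}\label{prop:speed}
Let $x$ be an $\evikn$ gradient curve. Set $a(t)\coloneqq f_N(x_t)$ and $v(t)\coloneqq\limsup_{\varepsilon\downarrow0}\di(x_t,x_{t+\varepsilon})/\varepsilon$.
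\begin{enumerate}[$(i)$]
\item\label{i:mono} The function $t\mapsto e^{Kt}a(t)v(t)$ is finite and non-increasing on $(0,T_x)$. Consequently, $v(t^-)\coloneqq\lim_{\tau\uparrow t}v(\tau)$ exists and is finite, and $v(t)\le v(t^-)$ with equality for all but countably many $t$. Moreover, $\di(x_t,x_{t'})\le(t'-t)\sup_{[t,t']}v$ for $t<t'$.
\item\label{i:energy} For $0<\theta<t<T_x$ we have $\Lambda\big(\theta,v(t^-)\big)\le e^{-K\theta}a(t-\theta)/a(t)$.
\item\label{i:slope} For every $t\in(0,T_x)$ we have $v(t)=|D^-f|(x_t)$.
\end{enumerate}
\end{prop}

\begin{proof}
\ref{i:mono} Apply Proposition~\ref{prop:path} with $y=x$ to the path $\sigma\mapsto(\varphi_x(\sigma),\varphi_x(\sigma+\varepsilon))$. As in \eqref{eq:cancel}, the integrand vanishes, so $\Phi$ is non-increasing along this path. Divide by $\varepsilon^2$ and take the upper limit as $\varepsilon\downarrow0$. By \eqref{eq:phi}, we find that $e^{Kt}a(t)v(t)$ is non-increasing, with values in $[0,\infty]$.

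The monotone function $a$ is differentiable at a.e.\ $t$. At such $t$, \eqref{eq:int} with $z=x_t$ gives $\D(x_{t+\varepsilon},x_t)^2\le-n\varepsilon^2a'(t)/a(t)+o(\varepsilon^2)$. Thus
\begin{equation}\label{eq:v2}
v^2\le-n\,a'/a\qquad\text{a.e.}
\end{equation}
So $v$ is finite almost everywhere, and then everywhere by monotonicity. The claims on $v(t^-)$ follow because $a$ is continuous and positive. The last claim is Dini's lemma applied to $\tau\mapsto\di(x_t,x_\tau)-\tau\sup_{[t,t']}v$.

\medskip
\noindent\ref{i:energy} By the monotonicity of $a$, by \eqref{eq:v2} and by \ref{i:mono},
\[
a(t-\theta)^2-a(t)^2\ge\frac2n\int_{t-\theta}^ta^2v^2\de\tau\ge\frac2n\,a(t)^2v(t^-)^2\int_{t-\theta}^te^{2K(t-\tau)}\de\tau=a(t)^2v(t^-)^2\,\frac{e^{2K\theta}h(\theta)^2}{n^2}.
\]
Rearranging gives the claim.

\medskip
\noindent\ref{i:slope} Let $z\in\mathcal D^\star[f]$ with $\theta\coloneqq\di(x_t,z)\in(0,\pkn)$. By the triangle inequality and \eqref{eq:chi}, $\dini\D(x_t,z)^2\ge-2\sn(\theta)v(t)$. Then \eqref{eq:evi} gives $f_N(z)/a(t)\ge1-\theta v(t)/n-O(\theta^2)$ as $\theta\to0$. Taking logarithms, we get $|D^-f|(x_t)\le v(t)$.

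Conversely, let $L>|D^-f|(x_t)$. For $\tau\ge t$ close to $t$ we have $a(t)/a(\tau)-1\le L\,\D(x_\tau,x_t)/n$. By \eqref{eq:evi}, the function $w(\tau)\coloneqq e^{K(\tau-t)}\D(x_\tau,x_t)^2$ has upper right derivative at most $2Le^{K(\tau-t)/2}\sqrt{w(\tau)}$. Applying Dini's lemma to $\sqrt{w+\eta}$ and letting $\eta\downarrow0$, we obtain $\sqrt{w(\tau)}\le L\int_t^\tau e^{K(\sigma-t)/2}\de\sigma$. Hence $v(t)\le L$.
\end{proof}

\begin{theorem}[Pointwise Lipschitz constant]\label{thm:pointwise}
Let $x$ be an $\evikn$ gradient curve starting from $x_0\in X$, let $t\in(0,T_x)$, and set
\[
L_t\coloneqq\lim_{\tau\uparrow t}|D^-f|(x_\tau)<\infty .
\]
Let $y^k$ be $\evikn$ gradient curves with lifetimes larger than $t$, starting from points $y^k_0\ne x_0$ with $y_0^k\to x_0$. Then
\[
\limsup_{k\to\infty}\frac{\di(x_t,y^k_t)}{\di(x_0,y^k_0)}\le\Lambda(t,L_t).
\]
For all but countably many $t$ we have $L_t=|D^-f|(x_t)$.
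\end{theorem}

\begin{proof}
The statements on $L_t$ are contained in Proposition~\ref{prop:speed}. Set $\delta_k\coloneqq\di(x_0,y_0^k)$. For large $k$ we have $\varrho(t)+\delta_k<\varrho(T_x)$. By Theorem~\ref{thm:main}\ref{i:partner}, with the roles of the curves exchanged, there is $\tau_k$ with $\ell_x(\tau_k)=\ell_{y^k}(t)$. By \eqref{eq:main}, $\tau_k\to t$ and $\di(x_{\tau_k},y_t^k)\to0$. Since $\varrho'(t)=n/h(t)$, the same inequality gives
\[
e^{2Kt}\,\di(x_{\tau_k},y^k_t)^2+\frac{n^2}{h(t)^2}(\tau_k-t)^2\le(1+o(1))\,\delta_k^2 .
\]
On the other hand, by the triangle inequality and Proposition~\ref{prop:speed},
\[
\di(x_t,y^k_t)\le\di(x_{\tau_k},y_t^k)+(L_t+o(1))\,|\tau_k-t| .
\]
The conclusion follows from the Cauchy--Schwarz inequality.
\end{proof}

\begin{corollary}[Lipschitz functionals]\label{cor:lip}
Let $X$ be a length space and let $f\colon X\to\R$ be $L$-Lipschitz. Assume that an $\evikn$ gradient curve $(S_tp)_{t\in(0,\infty)}$ starts from every $p\in X$. Then $S_t$ is $\Lambda(t,L)$-Lipschitz for every $t>0$.
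\end{corollary}

\begin{proof}
By Theorem~\ref{thm:pointwise}, the pointwise Lipschitz constant of $S_t$ is everywhere at most $\Lambda(t,L)$. If $(\gamma_r)$ is a curve parametrized by arc length, then $r\mapsto\di(S_t\gamma_0,S_t\gamma_r)$ is continuous, with upper right derivative at most $\Lambda(t,L)$. Apply Dini's lemma and take the infimum over all curves with given endpoints.
\end{proof}

\begin{remark}
At equal times, \cite[Thm.~3.8]{Ohta} gives the factor $e^{-(K+2L^2/N)t}$. The semiconvexity established in its proof gives the better factor $e^{\mu t}$, where $\mu\coloneqq-(K+L^2/N)$. If $L>0$ and $\mu>0$, our constant is strictly smaller than both, since
\[
\Lambda(t,L)^2=1+2\mu\int_0^te^{-2K\tau}\de\tau<1+2\mu\int_0^te^{2\mu\tau}\de\tau=e^{2\mu t}.
\]
Example~\ref{ex:model} shows that it is optimal throughout this range.
\end{remark}

For a general functional there is no global Lipschitz constant, as the example in the introduction shows. There is however a local one, around every initial point.

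\begin{theorem}[Local Lipschitz dependence]\label{thm:loclip}
Let $0<t<T_*<\infty$. There are $r>0$ and a compact neighborhood $J\subset(0,T_*)$ of $t$, depending only on $K,N,t,T_*$, with the following property. For every $\evikn$ gradient curve $x$ starting from a point $x_0\in X$ and with $T_x\ge T_*$, there is $C<\infty$ such that:
\begin{enumerate}[$(i)$]
\item\label{i:ll1} every complete $\evikn$ gradient curve $y$ starting in $B_r(x_0)$ is defined and $C$-Lipschitz on $J$, and $|f\circ y|\le C$ on $J$;
\item\label{i:ll2} any two such curves $y,\tilde y$ satisfy $\di(y_t,\tilde y_t)\le C\,\di(y_0,\tilde y_0)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Choose $r>0$ with $4r<\varrho(t)$ and $\varrho(t)+4r<\varrho(T_*)$. If $K<0$, require also that $2re^{-KT_*}<\chi(\pkn)$. Set $\theta_j\coloneqq\varrho^{-1}(\varrho(t)+jr)$ for $|j|\le4$, and $J\coloneqq[\theta_{-2},\theta_2]$.

\medskip
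\noindent\ref{i:ll1} By Corollary~\ref{cor:life}, $T_y>\theta_3$. Let $\sigma\in[\theta_{-3},\theta_3]$. By Theorem~\ref{thm:main}\ref{i:partner} and \eqref{eq:gap}, there is $\tau\in[\theta_{-4},\theta_4]$ with $f_N(y_\sigma)=h(\sigma)\ell_x(\tau)$. Hence $f_N(y_\sigma)$ lies between two positive constants independent of $y$ and $\sigma$. Proposition~\ref{prop:speed}\ref{i:energy}, with $\theta=\theta_{-2}-\theta_{-3}$, now bounds the speed of $y$ on $J$ independently of $y$.

\medskip
\noindent\ref{i:ll2} Let $\delta\coloneqq\di(y_0,\tilde y_0)<2r$. Since $\varrho(t)+\delta<\varrho(T_y)$, there is $\sigma$ with $\ell_y(\sigma)=\ell_{\tilde y}(t)$. By \eqref{eq:gap} and $\varrho'=n/h$, we have $\sigma\in J$ and $|\sigma-t|\le h(T_*)\delta/n$. So $\di(y_t,y_\sigma)$ is at most a constant times $\delta$, by \ref{i:ll1}.

By \eqref{eq:main}, $\D(y_\sigma,\tilde y_t)\le e^{-K(\sigma+t)/2}\chi(\delta)$. If $K\ge0$, then $\di\le\D$ and $\chi$ is convex, so $\di(y_\sigma,\tilde y_t)\le\delta\,\chi(2r)/(2r)$. If $K<0$, then $\D(y_\sigma,\tilde y_t)\le e^{-KT_*}\delta<\chi(\pkn)$. Hence $\di(y_\sigma,\tilde y_t)<\pkn$, and
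\[
\di(y_\sigma,\tilde y_t)\le\tfrac\pi2\,\D(y_\sigma,\tilde y_t)\le\tfrac\pi2\,e^{-KT_*}\delta .
\]
In both cases the triangle inequality concludes the proof.
\end{proof}

As a consequence, in a complete space a flow of complete curves defined on $\mathcal D[f]$ extends to all points of $\overline{\mathcal D[f]}$ at which $f=+\infty$.

\begin{corollary}[Limits of initial points]\label{cor:exist}
Let $(X,\di)$ be complete. Let $x^k$ be complete $\evikn$ gradient curves, with lifetimes $T_k$, starting from points $x^k_0\to x_0$, where $f(x_0)>-\infty$. Then $T_k$ converges to some $T\in(0,\infty]$, the limit $x_t\coloneqq\lim_kx^k_t$ exists for every $t\in(0,T)$, and $(x_t)_{t\in(0,T)}$ is an $\evikn$ gradient curve starting from $x_0$.
\end{corollary}

\begin{proof}
By Corollary~\ref{cor:life}, $\limsup_k\varrho(T_k)\le\liminf_k\varrho(T_k)$, so $T_k$ converges to some $T\in[0,\infty]$.

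Choose $R\in(0,\pkn)$ and $m>0$ such that $f_N\ge m$ on $B_R(x_0)$, and let $\varepsilon\in(0,R/3)$. Since $x_0\in\overline{\mathcal D[f]}$, there is $z\in\mathcal D[f]\cap B_\varepsilon(x_0)$, and $\di(x_0^k,z)<\varepsilon$ for large $k$. As long as $x^k$ stays in $B_{2\varepsilon}(z)$, we have $f_N(x^k_t)\ge m$ and, by \eqref{eq:evi},
\[
\dini\D(x^k_t,z)^2\le C_\varepsilon\coloneqq|K|\,\chi(2\varepsilon)^2+2nf_N(z)/m .
\]
Since the curve $x^k$ is complete, it is therefore defined, and contained in $B_{3\varepsilon}(x_0)$, for all times smaller than $t_\varepsilon\coloneqq(\chi(2\varepsilon)^2-\chi(\varepsilon)^2)/C_\varepsilon$. In particular $T>0$.

Given $0<t<T_*<T$, apply Theorem~\ref{thm:loclip} with $x^{k_0}$ as the reference curve, for a large $k_0$. It shows that $(x^k_t)_k$ is a Cauchy sequence, and that near $t$ the curves $x^k$, $k\ge k_0$, are equi-Lipschitz with uniformly bounded energy. Hence the limit curve $x$ exists, is continuous, and lies in $\mathcal D^\star[f]$. It starts from $x_0$, because $\di(x_t,x_0)\le3\varepsilon$ for $t<t_\varepsilon$.

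For $0<t<t'<T$, $z\in\mathcal D^\star[f]$ and large $k$, Lemma~\ref{lem:cont} gives
\[
e^{Kt'}\D(x^k_{t'},z)^2-e^{Kt}\D(x^k_t,z)^2\le2n\Big(\frac{f_N(z)}{f_N(x^k_{t'})}-1\Big)\int_t^{t'}e^{K\tau}\de\tau .
\]
If $f_N(x_t)=0$, the choice $z=x_t$ gives $\D(x_{t'},x_t)^2<0$ in the limit, which is impossible. So $x$ lies in $\mathcal D[f]$. By lower semicontinuity, the displayed inequality then holds with $x$ in place of $x^k$. Dividing by $t'-t$, letting $t'\downarrow t$, and using lower semicontinuity again, we obtain \eqref{eq:evi}.
\end{proof}

\section{Examples and optimality}\label{sec:sharp}

We first show that the constants cannot be improved, using the one-dimensional models of \cite[Ex.~2.4]{Ohta}.

\begin{example}[Equality]\label{ex:model}
Let $X=(0,\pkn/2)$ and $f=n\log\sn$, so that $f_N=\sn$ and $f'=n\cs/\sn$. The solution of $\dot x=-f'(x)$ starting from $x_0=\varrho(T)$ is
\[
x_t=\varrho(T-t),\qquad t\in(0,T).
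\]
By \eqref{eq:chi} and \eqref{eq:addition}, for every $z\in X$,
\[
\frac{\mathrm d}{\mathrm dt}\D(x_t,z)^2+K\D(x_t,z)^2=2n\Big(\cs(x_t-z)-\frac{\cs(x_t)}{\sn(x_t)}\sn(x_t-z)-1\Big)=2n\Big(\frac{\sn(z)}{\sn(x_t)}-1\Big).
\]
Thus these curves are complete $\evikn$ gradient curves, and any two of them satisfy $\partial_t\Phi=P$ and $\partial_s\Phi=Q$. It follows that the function in Theorem~\ref{thm:main}\ref{i:clock} is constant, and that \eqref{eq:main} is an equality at all synchronized times. Since $\varrho(T_x)=x_0$, Corollary~\ref{cor:life} is an equality whenever $x_0\ge y_0$. Moreover, $f'(x_t)=n/h(T-t)$ and $h(T)^2=h(t)^2+e^{-2Kt}h(T-t)^2$, so that
\[
\frac{\partial x_t}{\partial x_0}=\frac{h(T)}{h(T-t)}=\Lambda\big(t,f'(x_t)\big).
\]
This is equality in Theorem~\ref{thm:pointwise}.

Finally, let $L>0$ satisfy $K+L^2/N<0$. Then $h(\theta)=n/L$ for some $\theta>0$. Set $\xi\coloneqq\varrho(\theta)$. The restriction of $f$ to $[\xi,\pkn/2)$ is $L$-Lipschitz, and the stopped curves $t\mapsto\varrho(\max\{T-t,\theta\})$ are $\evikn$ gradient curves for it on $(0,\infty)$. Indeed, at the point $\xi$ the inequality \eqref{eq:evi} reduces to $\sn(\xi)\cs(z-\xi)\le\sn(z)$ for $z\ge\xi$, which follows from \eqref{eq:addition}. Letting $T\downarrow t+\theta$ in the last display, we see that the constant in Corollary~\ref{cor:lip} is optimal.
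\end{example}

\begin{example}[Initial points of infinite energy]\label{ex:sphere}
Let $\Omega\subset\R^d$ be bounded and open, and let $X$ be the unit sphere of $L^2(\Omega)$ with the angular distance. Take $K=N=-1$, so that $\D(w,z)=\|w-z\|$. Set $f(w)\coloneqq\log\|\nabla w\|$ if $w\in H^1_0(\Omega)$, and $f(w)\coloneqq+\infty$ otherwise.

Given $w_0\in X$, let $(U_\tau)$ be the Dirichlet heat flow starting from $w_0$. Set $w_t\coloneqq U_\tau/\|U_\tau\|$, where $t=-\log\|U_\tau\|\in(0,\infty)$. Then $\dot w_t=w_t+\Delta w_t/\|\nabla w_t\|^2$. For $z\in X\cap H^1_0(\Omega)$ we get
\[
\frac{\mathrm d}{\mathrm dt}\D(w_t,z)^2-\D(w_t,z)^2=2\Big(\frac{\langle\nabla w_t,\nabla z\rangle}{\|\nabla w_t\|^2}-1\Big)\le2\Big(\frac{\|\nabla z\|}{\|\nabla w_t\|}-1\Big).
\]
So an $\evi_{-1,-1}$ gradient curve starts from every point of $X$. The initial points outside $H_0^1(\Omega)$ form a dense set. They are covered by Theorems~\ref{thm:main} and~\ref{thm:loclip}, but not by the uniqueness statement of \cite[Thm.~4.2]{DMR}.
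\end{example}

We conclude by showing that, in the smooth setting, \eqref{eq:main} is equivalent to $(K,N)$-convexity.

\begin{prop}\label{prop:converse}
Let $M$ be a complete connected Riemannian manifold and let $f\in C^2(M)$. Then $f$ is $(K,N)$-convex if and only if \eqref{eq:main} holds for any two solutions of $\dot x=-\nabla f(x)$ and all synchronized times.
\end{prop}

\begin{proof}
If $f$ is $(K,N)$-convex, then by \cite[Lem.~2.3(i)]{Ohta} every solution satisfies \eqref{eq:evi} for every $z$ and a.e.\ $t$ with $\di(x_t,z)<\pkn$. Hence Theorem~\ref{thm:main} applies, by Remark~\ref{rem:trunc}.

Conversely, let $S$ be the local flow of $-\nabla f$, which is of class $C^1$. Fix $p\in M$, $w\in T_pM$ and a small $t>0$. Set
\[
y^\varepsilon_s\coloneqq S_s(\exp_p\varepsilon w),\qquad g\coloneqq\nabla f(S_tp),\qquad V\coloneqq\mathrm dS_t(w),\qquad\beta\coloneqq\langle\nabla f(p),w\rangle .
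\]
At $(0,t)$, the function $(\varepsilon,s)\mapsto f(y^\varepsilon_s)-n\log h(s)$ has partial derivatives $\langle g,V\rangle$ and $-|g|^2-nh'(t)/h(t)<0$. By the implicit function theorem, the time of $y^\varepsilon$ synchronized with the time $t$ of $y^0$ is $t+\eta\varepsilon+o(\varepsilon)$, where
\[
\eta=\frac{\langle g,V\rangle}{|g|^2+nh'(t)/h(t)} .
\]
Dividing \eqref{eq:main} by $\varepsilon^2$ and letting $\varepsilon\to0$, we obtain
\[
e^{2Kt}\,|V-\eta g|^2+\frac{n^2\eta^2}{h(t)^2}\le|w|^2 .
\]
As $t\downarrow0$ we have $h(t)^2=2nt+o(t)$, $\eta=2t\beta/n+o(t)$ and $|V|^2=|w|^2-2t\hess f(w,w)+o(t)$. The inequality becomes
\[
2t\Big(K|w|^2-\hess f(w,w)-\frac{2\beta^2}n+\frac{\beta^2}n\Big)\le o(t).
\]
Hence $\hess f(w,w)-\beta^2/N\ge K|w|^2$, as claimed.
\end{proof}

\end{document}
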